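# Replica Saddle Points Made Exact: Chiral Random Matrices at Arbitrary β

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero-dimensional chiral replica field theory is solved for every Dyson index $\beta>0$ and for a half-line of real replica indices containing $n=0$ in its interior. The replica partition function is proven to be the Laplace transform of a locally finite sum over Borel transformed replica saddles with explicit weights. No assumption is made about continuation in $n$: the weights follow from an exact recursion which shifts $n$ by $\beta/2$. The replica limit gives an exact formula for the microscopic density of eigenlevels at every $\beta$, together with its complete oscillatory expansion.

## 1. Introduction

### 1.1 Resolvent as a replica limit

A chiral random matrix $\mathcal H$ has $\nu$ zero modes and $N$ pairs of eigenvalues $\pm\sqrt{\lambda_j}$. In the Gaussian ensembles, the density of the $\lambda_j$ is proportional to

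$$
\prod_{j}\lambda_j^{\theta(\nu+1)-1}e^{-\theta\lambda_j}\prod_{i<j}|\lambda_i-\lambda_j|^{\beta},\qquad \theta=\beta/2. \tag{1.1}
$$

This makes sense for all $\beta>0$ and $\nu>-1$. Ramírez and Rider [1, Theorem 1] proved that the smallest of the numbers $2\sqrt{N\lambda_j}$ converge jointly in law to points $0<x_1<x_2<\cdots$. The numbers $4/x_j^2$ are the eigenvalues of an almost surely trace class operator on $L^2(\mathbb R^+,\mathfrak m)$ with kernel $\mathfrak s([0,a\wedge a'])$, where

$$
\mathfrak m(da)=e^{-(\nu+1)a-2W(a)/\sqrt\beta}\,da,\qquad \mathfrak s(da)=e^{\nu a+2W(a)/\sqrt\beta}\,da, \tag{1.2}
$$

and $W$ is a Brownian motion. We write $\langle\cdot\rangle_\nu$ for averages over these points and $\varrho(x)$ for their mean density. The microscopic resolvent is

$$
G(\omega)=\frac{\nu}{\omega}+\Big\langle\sum_j\frac{2\omega}{\omega^2+x_j^2}\Big\rangle_\nu,\qquad \operatorname{Re}\omega>0. \tag{1.3}
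$$

To introduce replicas, one averages the $n$-th power of $\det(\varsigma+i\mathcal H)=\varsigma^\nu\prod_j\lambda_j(1+\varsigma^2/\lambda_j)$. The factor $\prod_j\lambda_j^n$ shifts $\nu$ in Eq. (1.1) by $n/\theta$ and changes the normalisation. We therefore define the microscopic replica partition function by

$$
\mathcal Z_n(\omega)=\omega^{n\nu}\langle\zeta(\omega)^n\rangle_\mu,\qquad \zeta(\omega)=\prod_j\Big(1+\frac{\omega^2}{x_j^2}\Big),\qquad \mu=\nu+\frac n\theta, \tag{1.4}
$$

for $\omega>0$. Real parameters are called *admissible* if $\beta>0$, $\nu>-1$ and $n>-\theta(\nu+1)$, the last condition being $\mu>-1$. The replica prescription reads

$$
G(\omega)=\lim_{n\to0}\frac1n\,\frac{\partial}{\partial\omega}\mathcal Z_n(\omega). \tag{1.5}
$$

### 1.2 Why the limit is delicate

Field theory represents $\mathcal Z_n$ only for a whole number of replicas, whereas Eq. (1.5) requires real $n$ near zero [2]. Kanzieper's review [3] contrasts two responses. Saddle point calculations are widely applicable, but their continuation in $n$ is divergent and ambiguous. The integrable theory yields exact answers, but it is tied to $\beta=2$ and relies on extending a Painlevé equation beyond integer $n$. The review asks for a treatment of $\beta=1$ and $4$.

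We show that, in the chiral model, the saddle points themselves give an exact theory for all $\beta>0$. The result is the Theorem of Section 3.1. Its replica limit is taken in Section 4.

## 2. Earlier studies

### 2.1 Saddle points of fermionic replicas

For $n\in\mathbb Z^+$, consider

$$
U_n(\omega,y)=\int\prod_{j=1}^n\frac{dq_j}{i}\,e^{\omega\cosh q_j-\nu q_j}\,(1+ye^{-q_j})\prod_{i<j}\Big(2\sin\frac{q_j-q_i}{2i}\Big)^{2/\theta}. \tag{2.1}
$$

The variables are ordered along a contour on which $\operatorname{Im}q$ increases strictly from $-\pi-\arg\omega$ to $\pi-\arg\omega$, with $\operatorname{Re}q\to+\infty$ at both ends. The sines then have positive real part, and principal powers are taken. The contour may be deformed because the integrand vanishes at coincident points.

At $y=0$, Eq. (2.1) is the eigenvalue form of the fermionic sigma model, with the unit circle opened into a loop to allow non-integer $\nu$. It is proportional to $\mathcal Z_n$ (compare [4, 5]); a proof is included in Section 3.5.

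Let $\omega=ix$ with $x\to+\infty$. Choose the contour so that $\operatorname{Re}q$ has the sign of $\sin(\operatorname{Im}q)$. Then $\operatorname{Re}(\omega\cosh q)<0$ except at the saddles $-i\pi$ and $0$, which we cross in the directions $e^{3\pi i/4}$ and $e^{i\pi/4}$. Place the first $k$ variables at $-i\pi$ and the others at $0$. Laplace's method produces three kinds of factors:

- A cluster of $m$ variables gives $M_m/m!$, where $M_m=(2\pi)^{m/2}\prod_{j=1}^m[\Gamma(1+j/\theta)/\Gamma(1+1/\theta)]$ is Mehta's integral [5]. It also gives the power $m+m(m-1)/\theta$ of $\omega^{-1/2}$ (at $0$) or of $i\omega^{-1/2}$ (at $-i\pi$).
- Each of the $k(n-k)$ mixed pairs gives $4^{1/\theta}$.
- Each variable gives $e^{\omega}$ (at $0$) or $e^{-\omega+i\pi\nu}$ (at $-i\pi$).

Hence

$$
U_n(\omega,0)\sim\frac{M_n}{n!}\,e^{n\omega}\sum_{k=0}^n\sigma_kV_k(n)\binom nk e^{-2k\omega}\omega^{-\gamma_k}(1+\cdots), \tag{2.2}
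$$

where the dots denote asymptotic series in $\omega^{-1/2}$, and

$$
\gamma_k=\frac n2+\frac{k(k-1)+(n-k)(n-k-1)}{\beta},\qquad \sigma_k=e^{i\pi[k(\nu+1/2)+k(k-1)/\beta]}, \tag{2.3}
$$

$$
V_k(n)=4^{k(n-k)/\theta}\prod_{j=1}^k\frac{\Gamma(1+j/\theta)}{\Gamma(1+(n-j+1)/\theta)}. \tag{2.4}
$$

Kamenev and Mézard [6] proposed to continue sums of this type by letting $k$ run to infinity. Zirnbauer [7] objected that the resulting series diverges and that the choice of saddles is not justified. Dalmazi and Verbaarschot [8] applied the prescription to the chiral GUE and found that, for generic $\nu$, it gives only an asymptotic series which does not determine the density. It was extended to general $\beta$ in [9]. Nishigaki, Gangardt and Kamenev [10] used it to predict the oscillations of the chiral density. All these continuations are heuristic.

### 2.2 Exact results

Exact replica calculations at $\beta=2$ use Painlevé equations or the Toda lattice [3, 11–13]. Vidal and Kanzieper [14] reached the GOE two-point function through a Pfaff–KP hierarchy.

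For general $\beta$, integer moments at the hard edge are hypergeometric functions, and they give the density when $\beta$ is even [4]. When $\nu=2/\beta-1$, the moments in Eq. (1.4) are related to gap probabilities, whose leading asymptotics are known [15], now including the constant [16].

In the bulk, Qu and Valkó [17] expressed the pair correlation function through an infinite linear system of differential equations. Assiotis [18] extracted its leading large-distance term for all $\beta$.

### 2.3 Brief summary

These works do not evaluate $\mathcal Z_n$ at generic $(\beta,n)$, and they do not justify the continued sum over chiral replica saddles. Both are done below. Our linear system is a hard edge counterpart of those in [17–19]. The additional ingredients are a recursion in $n$ and an exact solution of the system in the Borel plane.

## 3. Exact theory of replica saddles

### 3.1 Statement of the result

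On sequences $\Psi=(\Psi_j)_{j\ge0}$, define

$$
(\mathsf K\Psi)_j=j\Psi_j,\qquad(\mathsf J\Psi)_j=\frac j2\Psi_{j-1}+\frac{n-j}2\Psi_{j+1},\qquad \mathsf A=\frac2\theta\mathsf J^2+(2\nu+1)\mathsf J-\frac{n^2}{2\theta}-\frac n2. \tag{3.1}
$$

The matrix $\mathsf A$ is pentadiagonal, and $\mathsf A_{kk}=-\gamma_k$. For each $k\ge0$, start from $\varphi^{(k)}_{0,j}=\delta_{jk}$ and define, for $m\ge1$,

$$
\varphi^{(k)}_{m,j}=\frac{\big[(\mathsf A+\gamma_k+m-1)\varphi^{(k)}_{m-1}\big]_j}{2(j-k)}\quad(j\ne k),\qquad \varphi^{(k)}_{m,k}=-\frac1m\sum_{j\neq k}\mathsf A_{kj}\varphi^{(k)}_{m,j}. \tag{3.2}
$$

The vector $\varphi^{(k)}_m$ is supported on $|j-k|\le2m$. Put

$$
b_{k,m}=\sum_j\binom nj\varphi^{(k)}_{m,j},\qquad B_k(t)=\sum_{m\ge0}b_{k,m}\frac{(t-2k)_+^{\gamma_k+m-1}}{\Gamma(\gamma_k+m)}. \tag{3.3}
$$

The $b_{k,m}$ are polynomials in $n$, $\nu$ and $1/\beta$, with $b_{k,0}=\binom nk$. For every real $\gamma$, the symbol $t_+^{\gamma-1}/\Gamma(\gamma)$ denotes the distribution with Laplace transform $\omega^{-\gamma}$.

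**Theorem.** *Let $(\beta,\nu,n)$ be admissible.*

*(i) The series $B_k(t)$ converges for small $t-2k>0$. It continues holomorphically to $\operatorname{Re}t>2k$, $\operatorname{Im}t<0$, and has a distributional boundary value $B_k(t-i0)$.*

*(ii) For every $\omega>0$,*

$$
\boxed{\ \mathcal Z_n(\omega)=\mathcal C_n\,e^{n\omega}\int_0^\infty dt\,e^{-\omega t}\sum_{0\le k\le t/2}\sigma_kV_k(n)\,B_k(t-i0).\ } \tag{3.4}
$$

*The sum is a tempered distribution, real analytic away from the even integers, and the integral is its Laplace transform. The normalisation $\mathcal C_n$ is positive and continuous in $n$, with $\mathcal C_0=1$.*

*(iii) The function $\mathcal Z_n$ extends holomorphically to $\operatorname{Re}\omega>0$ and continuously to $\Pi=\{\operatorname{Re}\omega\ge0,\ \omega\ne0\}$. As $\omega\to+i\infty$, to all orders,*

$$
\mathcal Z_n(\omega)\sim\mathcal C_n\,e^{n\omega}\sum_{k\ge0}\sigma_kV_k(n)\,e^{-2k\omega}\sum_{m\ge0}b_{k,m}\,\omega^{-\gamma_k-m}. \tag{3.5}
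$$

At integer $n$, Eq. (3.5) is the expansion in Eq. (2.2). Thus $b_{k,m}$ is the unique polynomial continuation of the perturbation theory about the $k$-th saddle. That saddle contributes to Eq. (3.4) only for $t\ge2k$, so finitely many saddles are present at any given $t$.

The rest of this section proves the Theorem.

### 3.2 From the random operator to a lattice of averages

Let $\eta_s=-(2\mu+1)s+2\theta^{-1/2}W_s$, with $W$ a two-sided Brownian motion. Let $r=e^{s+i\vartheta}$, $|\vartheta|\le\pi/2$, and consider the Stratonovich system

$$
df=rg\,ds,\qquad dg=rf\,ds+g\circ d\eta. \tag{3.6}
$$

It is an ordinary linear equation for $(f,e^{-\eta}g)$. Start it from $(1,0)$ at time $s_0$ and let $s_0\to-\infty$. Iteration gives

$$
f=\sum_{m\ge0}\int_{u_1<v_1<\cdots<u_m<v_m<s}\ \prod_{i=1}^m r(u_i)r(v_i)\,e^{\eta(v_i)-\eta(u_i)}\,du_i\,dv_i,\qquad g=r^{-1}\partial_sf. \tag{3.7}
$$

The series converges almost surely: its $m=1$ term is finite for $\mu>-1$, and the $m$-th term is bounded by the $m$-th power of that term's modulus divided by $m!$.

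For $0=a_0<a_1<\cdots<a_m$, the $m\times m$ determinant of the kernel in Section 1.1 is $\prod_i\mathfrak s([a_{i-1},a_i])$. Substituting $2(s-u)$ for the variables of $\mathfrak m$ and $2(s-v)$ for those of $\mathfrak s$ turns the Fredholm series of $\zeta$ into Eq. (3.7). Hence $f$ has the law of $\zeta(\omega)$ at parameter $\mu$, where $\omega=r(s)$. Shifting the origin of time exhibits $f$ and $g$ as power series in $\omega$.

The quantity $\operatorname{Re}(f\bar ge^{-\eta})$ starts from zero and is nondecreasing because $\operatorname{Re}r\ge0$. Also, $f$ and $g$ never vanish together. Consequently

$$
R=\frac{f+g}2\neq0,\qquad w=\frac{f-g}{f+g},\qquad |w|\le1,
$$

and

$$
d\log R=r\,ds+\tfrac12(1-w)\circ d\eta,\qquad dw=-2rw\,ds-\tfrac12(1-w^2)\circ d\eta. \tag{3.8}
$$

Our basic objects are the averages

$$
\Psi_k(\omega;n)=\omega^{n\nu}e^{-n\omega}\langle R^nw^k\rangle_\mu,\qquad k\ge0, \tag{3.9}
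$$

with the branch of $R^n$ fixed by continuity from $\omega=0$.

Suppose first that $n>1$. The $L^n$ norm of $e^{\eta(v)-\eta(u)}$ is $e^{-(2\nu+1)(v-u)}$. By independence and Minkowski's inequality, the $L^n$ norms of $f$ and $g$ are bounded by the noiseless series with $(\mu,\omega)$ replaced by $(\nu,|\omega|)$. These are convergent Bessel series. The same argument works for a slightly larger exponent, which gives uniform integrability. Hence $\Psi_k$ is holomorphic inside $\Pi$ and jointly continuous in $\omega\in\Pi$ and the parameters.

By Eq. (3.8), the process $\log|R|-\operatorname{Re}r$ has bounded Itô coefficients. Integrating from $|\omega|=1$ gives $\langle|R|^n\rangle_\mu\le C|\omega|^Ce^{n\operatorname{Re}\omega}$ for $|\omega|\ge1$. Therefore

$$
\sup_k|\Psi_k(\omega;n)|\le C\big(|\omega|^C+|\omega|^{-C}\big),\qquad\omega\in\Pi. \tag{3.10}
$$

Here and in the next two subsections, all bounds are locally uniform in the parameters.

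### 3.3 Recursion in the replica index

#### 3.3.1 A change of measure

Let $\omega>0$, $\alpha=\theta(\mu+1)$ and

$$
p_\omega(y)=\frac1{\Gamma(\alpha)}\Big(\frac{\theta\omega}{2y}\Big)^{\alpha}e^{-\theta\omega(y+1/y)/2}.
$$

We claim that, for every Borel function $\Phi\ge0$,

$$
\big\langle\Phi(f,g/f)\big\rangle_\mu=\int_0^\infty\frac{dy}y\,p_\omega(y)\,\big\langle(f+yg)^\theta\,\Phi(f+yg,y)\big\rangle_{\mu+1}. \tag{3.11}
$$

The identity is akin to the opposite-drift relations of Matsumoto and Yor [20]. Girsanov's formula was applied to the hard edge diffusion in [15].

To prove it, work on $[s_0,s_1]$ with $s_1=\log\omega$. The process $X=\log(g/f)$ has variance $4/\theta$ per unit time and drift $\partial_XP$, where $P=-2r\cosh X-(2\mu+1)X$. It does not explode, and $d\log f=re^Xds$. By the formulae of Girsanov and Itô, the logarithm of its density with respect to Wiener measure is

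$$
\frac\theta4\big[P\big]_{s_0}^{s_1}-\int_{s_0}^{s_1}\Big(\frac\theta4\partial_sP+\frac12\partial_X^2P+\frac\theta8(\partial_XP)^2\Big)ds.
$$

Compare it with the diffusion that runs from $s_1$ *down* to $s_0$ with potential $\tilde P=P-2X$. Its log-density has the same form, with $\tilde P$ in place of $P$ and the signs of the first two terms reversed. Wiener measure with a Lebesgue-distributed starting point is reversible, so the two expressions may be subtracted. Their difference is

$$
\big[-\theta r\cosh X-\alpha X\big]_{s_0}^{s_1}+\int_{s_0}^{s_1}(\theta re^X+\alpha)\,ds=\big[\log p_r(e^X)\big]_{s_0}^{s_1}+\theta\int_{s_0}^{s_1}re^Xds.
$$

As measures on paths, therefore,

$$
p_{r(s_0)}(e^{X_0})\,dX_0\,\mathbb P^{\rm forward}_{X_0}=e^{\theta\int re^Xds}\;p_\omega(e^{X_1})\,dX_1\,\mathbb P^{\rm backward}_{X_1}. \tag{3.12}
$$

The backward process is $\log(g^*/f^*)$, where $(f^*,g^*)$ solves the adjoint of Eq. (3.6) at parameter $\mu+1$, with terminal value $(1,y)$ and $y=e^{X_1}$. Thus $\exp\int re^Xds=f^*(s_0)$. Since $f^*f+g^*g$ is conserved, this equals the value of $f+yg$ at time $s_1$ for the solution started from $(1,0)$ at $s_0$.

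Now integrate $\Phi(\exp\int re^Xds,e^{X_1})$ against Eq. (3.12), with $\Phi$ continuous and compactly supported in $(0,\infty)^2$, and let $s_0\to-\infty$. The right side tends to that of Eq. (3.11).

On the left, the system starts from $(1,y_0)$, where $\theta e^{s_0}/(2y_0)$ is an independent Gamma$(\alpha)$ variable. There is also a weight $\exp(-\theta e^{s_0}y_0/2)$, which tends to one. This solution exceeds the one started from $(1,0)$ by $y_0$ times the solution started from $(0,1)$.

Starting from $(1,0)$ at $s_0-1$ instead of $s_0$ adds at least $y_*=\int_{s_0-1}^{s_0}e^{u+\eta(s_0)-\eta(u)}du$ times that same solution. This addition tends to zero by the convergence of Eq. (3.7), and the law of $y_0/y_*$ does not depend on $s_0$. The excess therefore vanishes in probability. This proves Eq. (3.11) for such $\Phi$, and hence as an identity of measures.

#### 3.3.2 From $n+\beta/2$ to $n$

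At fixed $\nu$, the shift $\mu\to\mu+1$ is precisely $n\to n+\theta$. The function $p_\omega$ decays faster than any power at $0$ and $\infty$. Descending from $n>1$ with Eq. (3.11), we conclude that

$$
\big\langle f^n(g/f+f/g)^p\big\rangle_\mu<\infty\qquad\text{for all admissible }n,\text{ all }p,\text{ and }\omega>0. \tag{3.13}
$$

Apply Eq. (3.11) to $R^nw^k$. Write $f+yg=R(1+y)(1+wv)$ with $v=(1-y)/(1+y)$, expand in $wv$, and substitute $y^{-1/2}=z+\sqrt{1+z^2}$. The outcome is

$$
\Psi_k(\omega;n)=\kappa_n\,\omega^{n+\theta}\int dz\,h(z)\,e^{-2\theta\omega z^2}\,v^k\sum_{j\ge0}\binom{n+\theta}jv^j\,\Psi_j(\omega;n+\theta), \tag{3.14}
$$

where $v=z/\sqrt{1+z^2}$, $\kappa_n=2^{n+\theta+1}(\theta/2)^\alpha/\Gamma(\alpha)$ and

$$
h(z)=(1+z^2)^{n+(\theta-1)/2}\big(z+\sqrt{1+z^2}\big)^{\theta(2\nu+1)}.
$$

This linear recursion takes over the role that the Toda lattice plays at $\beta=2$.

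For $\omega\in\Pi$, integrate along $z\in\omega^{-1/2}\mathbb R$. There $\operatorname{Re}z^2\ge0$, so $h$ grows at most polynomially and $|v|^2\le|z|^2/\sqrt{1+|z|^4}$. In particular, $|v|\le|z|$ and $1-|v|\ge C^{-1}(1+|z|)^{-4}$.

Equation (3.14) thus extends $\Psi$ to $\Pi$ for every admissible $n$. It preserves holomorphy, joint continuity and Eq. (3.10). It also gives, for all $M,p\ge0$,

$$
\sum_{k\ge M}(k+1)^p|\Psi_k|\le
\begin{cases}C_{M,p}\,|\omega|^{c-M/2},&|\omega|\ge1,\\[2pt] C_p\,|\omega|^{-C_p},&|\omega|\le1,\end{cases} \tag{3.15}
$$

where **$c$ does not depend on $M$ or $p$**. Indeed, the sums over $k$ and $j$ contribute at most $|z|^M$ times a polynomial in $|z|$, and the Gaussian has width $|\omega|^{-1/2}$.

### 3.4 From the lattice to a saddle point expansion

The generator of Eq. (3.6) is

$$
r(g\partial_f+f\partial_g)-(2\mu+1)\,g\partial_g+\frac2\theta(g\partial_g)^2. \tag{3.16}
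$$

On the sequence $(R^nw^k)_{k\ge0}$, the operator $g\partial_f+f\partial_g$ acts as $n-2\mathsf K$, and $g\partial_g$ acts as $n/2-\mathsf J$. The stochastic integrals have zero mean by Eq. (3.13) and the boundedness of the coefficients in Eq. (3.8). Hence

$$
\omega\,\partial_\omega\Psi=(\mathsf A-2\omega\mathsf K)\,\Psi, \tag{3.17}
$$

first for $\omega>0$ and then on $\Pi$ by continuation. This equation has been derived directly for real $n$. By Eq. (3.2), it has the formal solutions $e^{-2k\omega}\sum_m\varphi^{(k)}_m\omega^{-\gamma_k-m}$.

Let $\ell^2_p$ be the space with norm $\|(\mathsf K+1)^p\Psi\|_{\ell^2}$. We claim that there are constants $C_k(n)$, continuous in $(\beta,\nu,n)$, such that

$$
\Psi(\omega;n)\sim\sum_{k\ge0}C_k(n)\,e^{-2k\omega}\sum_{m\ge0}\varphi_m^{(k)}\omega^{-\gamma_k-m},\qquad\omega=ix,\quad x\to+\infty, \tag{3.18}
$$

in every $\ell^2_p$. Since $\gamma_k$ grows quadratically, only finitely many terms exceed any given power of $x$. The coefficients of such an expansion are unique, because distinct exponentials are linearly independent.

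Fix a large $M$ and keep the rows $k\le M$ of Eq. (3.17). By Eq. (3.15), the remaining components enter as a source of size $O(x^{c-M/2})$.

Run the recursion in Eq. (3.2) for the $(M+1)\times(M+1)$ corner of $\mathsf A$ and stop at a sufficiently high order. The resulting polynomials in $1/\omega$ form the columns of a matrix $T=1+O(1/\omega)$. The vector $\Xi=T^{-1}(\Psi_0,\dots,\Psi_M)$ satisfies

$$
\omega\,\partial_\omega\Xi_k=-(2k\omega+\gamma_k)\,\Xi_k+O(x^{c-M/2}).
$$

If $\gamma_k<M/2-c$, integration gives $\Xi_k=C_ke^{-2k\omega}\omega^{-\gamma_k}+O(x^{c-M/2})$. Otherwise, $\Xi_k=O(x^{c-M/2}\log x)$.

The coefficients of the $k$-th column of $T$ agree with $\varphi_m^{(k)}$ for $m\le(M-k)/2$, and $\gamma_k-k/2$ is bounded below. Thus Eq. (3.18) holds with an error $O(x^{c'-M/2})$, where $c'$ is independent of $M$. Uniqueness shows that $C_k$ does not depend on $M$ once $M$ is large. Finally, $C_k$ is a locally uniform limit of continuous functions of the parameters. This proves the claim.

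### 3.5 Weights of the saddles

We now show that

$$
C_k(n)=\sigma_kV_k(n)\,C_0(n). \tag{3.19}
$$

#### 3.5.1 Integer replicas

Let $n\in\mathbb Z^+$. By Eq. (3.16), the function $\omega^{n\nu}\langle(f+yg)^n\rangle_\mu$ solves

$$
\omega\partial_\omega U=\Big[\frac2\theta(y\partial_y)^2-(2\mu+1)y\partial_y+\omega\big((1-y^2)\partial_y+ny\big)+n\nu\Big]U. \tag{3.20}
$$

So does $U_n$, by an integration by parts of Aomoto's type [21]. Let $I$ be the integrand of Eq. (2.1) and $\tau_j=y/(y+e^{q_j})$. The right side of Eq. (3.20) minus the left side multiplies $I$ by

$$
\omega\sum_j(2\tau_j-1)\sinh q_j+\frac4\theta\sum_{i<j}\tau_i\tau_j-\Big(2\nu+1+\frac{2(n-1)}\theta\Big)\sum_j\tau_j+n\nu.
$$

This equals $I^{-1}\sum_j\partial_{q_j}[(2\tau_j-1)I]$, because

$$
(\tau_j-\tau_i)\coth\frac{q_j-q_i}2=2\tau_i\tau_j-\tau_i-\tau_j.
$$

There are no boundary terms.

Both solutions have the form $\omega^{n\nu}\sum u_{m,j}\omega^my^j$ with $0\le j\le\min(m,n)$. For $U_n$, this is seen by shifting all $q_j$ by $\log(2/\omega)$. Equation (3.20) expresses

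$$
\big[m+j\big(2\nu+1+2(n-j)/\theta\big)\big]u_{m,j}
$$

through coefficients of order $m-1$. The bracket is positive for $m\ge1$, since $\nu>-1$. The two solutions are therefore proportional, and $U_n\not\equiv0$ by Eq. (2.2).

Since $f=R(1+w)$, we have

$$
\mathcal Z_n(\omega)=e^{n\omega}\sum_j\binom nj\Psi_j(\omega;n). \tag{3.21}
$$

This holds for all admissible $n$, with Eq. (3.13) justifying termwise averaging. Comparing Eqs. (3.18) and (3.21) with Eq. (2.2) proves Eq. (3.19) for integers $n\ge k$.

#### 3.5.2 Shift by $\beta/2$

Insert Eq. (3.18), taken at $n+\theta$, into Eq. (3.14). The integral is concentrated on $z=O(|\omega|^{-1/2})$, and $\varphi^{(k)}_{m,j}=0$ for $j<k-2m$. The leading coefficient of $e^{-2k\omega}$ therefore comes from the terms with $j=k-2m$.

For these terms, put $Q_j=\binom{n+\theta}j\varphi^{(k)}_{m,j}\omega^{-m}$. Equation (3.2) becomes

$$
(j-k)\,Q_j=\frac{(j+1)(j+2)}{4\theta\omega}\,Q_{j+2}.
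$$

Thus $\sum_jQ_jz^j$ is $\binom{n+\theta}k$ times the monic Hermite polynomial of degree $k$ for the weight $e^{-2\theta\omega z^2}$. The weighted integral of that monic polynomial against $z^k$ is $k!\,(4\theta\omega)^{-k}\sqrt{\pi/(2\theta\omega)}$. Since $\gamma_k(n+\theta)-\gamma_k(n)=n+\theta-k-\tfrac12$, we obtain

$$
C_k(n)=\kappa_n\sqrt{\frac\pi{2\theta}}\;\frac{k!}{(4\theta)^k}\binom{n+\theta}k\,C_k(n+\theta). \tag{3.22}
$$

Equation (2.4) gives $V_k(n)=k!\,(4\theta)^{-k}\binom{n+\theta}kV_k(n+\theta)$. Consequently, Eq. (3.19) at $n+\theta$ implies Eq. (3.19) at $n$.

#### 3.5.3 All real replica indices

Equation (3.19) now holds at every admissible $n=m-l\theta$, with integers $m\ge k$, $m\geq1$ and $l\ge0$. These points are dense when $\theta$ is irrational. Continuity in $n$, and then in $\theta$, proves Eq. (3.19) in general. The use of two incommensurate steps is borrowed from Teschner's treatment of Liouville theory [22].

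Together with Eq. (3.21), this establishes part (iii), with $\mathcal C_n=C_0(n)$.

### 3.6 From the asymptotic expansion to the exact formula

By Eq. (3.15), $\Psi$ is the Laplace transform of a tempered distribution $\psi(t)$, supported on $t\ge0$, with values in every $\ell^2_p$. Equation (3.17) becomes

$$
(2\mathsf K-t)\,\psi'=(\mathsf A+1)\,\psi. \tag{3.23}
$$

For finite systems this correspondence is classical [23]. Here the unboundedness of $\mathsf A$ has to be controlled.

#### 3.6.1 Borel transforms and their continuation

The entries in row $j$ of $\mathsf A$ are $O((j+1)^2)$, while Eq. (3.2) divides by $j-k$ and involves only $j\le k+2m$. Hence $\|\varphi^{(k)}_m\|_\infty\le C^mm!$, with $C$ depending on $k$. The series

$$
\psi^{(k)}(t)=\sum_m\varphi_m^{(k)}\frac{(t-2k)_+^{\gamma_k+m-1}}{\Gamma(\gamma_k+m)}
$$

therefore converges near $2k$ in every $\ell_p^2$, and it solves Eq. (3.23) there.

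Inspection of Eq. (3.1) shows that

$$
(2\mathsf K-t)^{-1}(\mathsf A+1)=\mathsf S+\mathsf B(t),\qquad(\mathsf S\psi)_j=\frac{(j+1)(\psi_{j+2}-\psi_j)-(j-1)_+(\psi_j-\psi_{j-2})}{4\theta}. \tag{3.24}
$$

Here $\mathsf B(t)$ is a *bounded* operator, holomorphic in $t$ apart from simple poles at $t=2j$. The pole at $2j$ is confined to row $j$.

On each parity class, $\mathsf S$ is a nonpositive Jacobi matrix with linearly growing entries. It is essentially self-adjoint by Carleman's criterion. Thus $e^{t\mathsf S}$ is a contraction for $\operatorname{Re}t\ge0$ and is holomorphic for $\operatorname{Re}t>0$. Conjugation by $(\mathsf K+1)^p$ changes only the bounded part, so the decomposition is available in every $\ell^2_p$.

In a convex open set free of poles, iterate Duhamel's formula along segments from a point $t_0$. The $m$-th term is bounded by $(C|t-t_0|)^m/m!$. This gives a holomorphic solution for $\operatorname{Re}t>\operatorname{Re}t_0$, and Gronwall's inequality gives uniqueness.

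Taking $t_0$ just below and to the right of $2k$ continues $\psi^{(k)}$ to the whole quadrant $\operatorname{Re}t>2k$, $\operatorname{Im}t<0$. The same construction continues it across each interval between poles. Gronwall's inequality on vertical segments, where $\|\mathsf B(t)\|\le C/|\operatorname{Im}t|$, yields the local bound $\|\psi^{(k)}(t)\|\le C|\operatorname{Im}t|^{-C}$. Hence $\psi^{(k)}(t-i0)$ exists as a distribution and solves Eq. (3.23).

Pairing with $\binom nj$ is a bounded functional on $\ell^2_p$ for large $p$. This proves part (i).

#### 3.6.2 One new solution at each even integer

We claim that a distributional solution $\xi$ of Eq. (3.23) on $t<2k+2$, which takes values in every $\ell^2_p$ and vanishes for $t<2k$, is a multiple of $\psi^{(k)}$.

Fix $T<2k+2$ and integrate $L$ times from the left. For large $L$, the primitive $\tilde\xi$ is a $C^1$ function on $t\le T$ with values in $\ell^2_1$. It solves Eq. (3.23) with $\mathsf A$ replaced by $\mathsf A-L$. Put $\tau=t-2k$, $u=\tilde\xi_k$ and $\gamma=\gamma_k+L-1$, taking $L$ large enough that $\gamma>0$.

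The rows $j\ne k$ have no pole on $[2k,T]$. By Eq. (3.24) and Duhamel's formula, their components have total norm at most $C\int_0^\tau|u|$. Row $k$ then gives

$$
\big|(\tau^{-\gamma}u)'\big|\le C\tau^{-\gamma-1}\int_0^\tau|u|. \tag{3.25}
$$

If $u=O(\tau^a)$ with $-1<a<\gamma-1$, Eq. (3.25) improves this to $u=O(\tau^{a+1})$. Start with $a\in(-1,0)$ such that $\gamma-a\notin\mathbb Z$. After finitely many steps the right side of Eq. (3.25) is integrable, so $H=\tau^{-\gamma}u$ has a limit $H(0)$.

If $H(0)=0$, then $|H'(\tau)|\le C\sup_{[0,\tau]}|H|$ forces $H=0$, and hence $\xi=0$. For $\psi^{(k)}$ itself, $H(0)=1/\Gamma(\gamma+1)\ne0$. The claim follows.

Applying it successively at $t=0,2,4,\dots$ gives constants $c_k$ such that

$$
\psi(t)=\sum_{k\ge0}c_k\,\psi^{(k)}(t-i0). \tag{3.26}
$$

#### 3.6.3 Identification of the constants

Choose a smooth function $\chi$ supported in $(2k-1,2k+1)$ and equal to one near $2k$. We compute $\int\chi\psi\,e^{-\omega t}dt$ in two ways as $\omega=ix\to+i\infty$.

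In Eq. (3.26), the terms with index above $k$ vanish on the support of $\chi$. Those with index below $k$ are boundary values from the lower half-plane, where $e^{-ixt}$ decays, so they contribute $O(x^{-\infty})$. The remaining term gives

$$
c_ke^{-2k\omega}\omega^{-\gamma_k}\big(\varphi_0^{(k)}+O(1/x)\big).
$$

The same integral is the convolution of $\hat\chi/2\pi$ with the boundary value of $\Psi$. Up to $O(x^{-\infty})$, this convolution preserves the terms of Eq. (3.18) containing $e^{-2k\omega}$ and removes the others. It also preserves the order of the remainder. Therefore $c_k=C_k(n)$.

Equations (3.19), (3.21) and (3.26) now give Eq. (3.4). The constant $C_0(n)$ cannot vanish, since $\Psi$ would then vanish identically. It is positive because $\Psi_0>0$ on the real axis, where Eq. (3.26) gives $\Psi_0\sim C_0\omega^{-\gamma_0}$ as $\omega\to+\infty$. At $n=0$ we have $\Psi_0=1$, so $\mathcal C_0=1$. The Theorem is proven. ∎

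## 4. Replicas at work: density of eigenlevels for all β

### 4.1 Taking the replica limit

Equations (3.6) and (3.13) give $\partial_\omega\langle f^n\rangle_\mu=n\langle f^{n-1}g\rangle_\mu$. Therefore

$$
\frac1n\partial_\omega\mathcal Z_n=\frac\nu\omega\mathcal Z_n+e^{n\omega}\sum_jl_j(n)\Psi_j(\omega;n),\qquad\sum_jl_j(n)w^j=(1+w)^{n-1}(1-w).
$$

By joint continuity and Eq. (3.15), the right side tends to $\nu/\omega+\langle g/f\rangle_\nu$ as $n\to0$ from either side. Since $d\log f=r(g/f)\,ds$, this limit equals $\nu/\omega+\partial_\omega\langle\log\zeta\rangle_\nu=G(\omega)$. This proves Eq. (1.5).

Set $n=0$ in Eq. (3.2), and define

$$
d_{k,m}=\varphi^{(k)}_{m,0}+2\sum_{j\ge1}(-1)^j\varphi^{(k)}_{m,j},\qquad D_k(t)=\sum_md_{k,m}\frac{(t-2k)_+^{2k^2/\beta+m-1}}{\Gamma(2k^2/\beta+m)}.
$$

Equation (3.26) yields, for every $\beta>0$, $\nu>-1$ and $\operatorname{Re}\omega>0$,

$$
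G(\omega)=\frac\nu\omega+\int_0^\infty dt\,e^{-\omega t}\sum_{0\le k\le t/2}\sigma_kV_k(0)\,D_k(t-i0), \tag{4.1}
$$

where

$$
V_k(0)=4^{-2k^2/\beta}\prod_{j=1}^k\frac{\Gamma(1+2j/\beta)}{\Gamma(1-2(j-1)/\beta)}. \tag{4.2}
$$

The resolvent is continuous on $\Pi$. Stieltjes inversion thus gives the exact density, $\varrho(x)=\pi^{-1}\operatorname{Re}G(ix+0)$ for $x>0$.

### 4.2 Oscillations of the density

Put $\Theta=2x-\pi(\nu+\tfrac12-\tfrac1\beta)$. Equation (3.18) gives the complete expansion

$$
\pi\varrho(x)\sim\sum_{k\ge0}V_k(0)\sum_{m\ge0}d_{k,m}\,\frac{\cos(k\Theta+\pi m/2)}{x^{2k^2/\beta+m}},\qquad x\to\infty. \tag{4.3}
$$

This establishes, to all orders, the oscillatory structure predicted by the replica calculation of [10]. We have $d_{0,0}=1$ and $d_{k,0}=2(-1)^k$ for $k\ge1$. Two steps of Eq. (3.2) give $d_{0,2}=(4\nu^2-1+2/\beta-4/\beta^2)/8$, so that

$$
\pi\varrho(x)=1-\frac{4\nu^2-1+2/\beta-4/\beta^2}{8x^2}-\frac{2\,\Gamma(1+2/\beta)}{(4x)^{2/\beta}}\cos\Theta+O\big(x^{-4}+x^{-1-2/\beta}+x^{-8/\beta}\big). \tag{4.4}
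$$

At the classical values of $\beta$, the leading term of each harmonic in Eq. (4.3) is as follows.

| $\beta$ | $k=1$ | $k=2$ |
|---|---|---|
| 1 | $\sin(2x-\pi\nu)/(4x^2)$ | absent |
| 2 | $-\cos(2x-\pi\nu)/(2x)$ | absent |
| 4 | $-\sqrt{\pi/(4x)}\,\cos(2x-\pi\nu-\pi/4)$ | $\sin(4x-2\pi\nu)/(16x^2)$ |

These agree with the known Bessel function densities [5].

### 4.3 Which saddles survive

The zeros of $V_k(n)$ have two consequences.

First, let $\beta=2p/q$ with coprime positive integers $p$ and $q$. Equation (4.2) vanishes exactly when $k>p$, so Eq. (4.1) contains $p+1$ saddles. For irrational $\beta$, every saddle contributes.

Second, $V_k(-m\beta/2)=0$ for all integers $k,m\ge1$. These values of $n$ correspond to $m$ bosonic replicas. At every admissible bosonic point, Eq. (3.4) contains the replica symmetric saddle alone. The bosonic points lie on zeros of all the other weights, which explains why a saddle point calculation confined to them misses the oscillations of the density [8].

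## 5. Concluding remarks

For the one-point chiral theory, Eq. (3.4) resolves both objections to replica saddle points. Their weights at real $n$ are fixed by Eq. (3.14), and their sum is locally finite in the Borel plane. The result covers $\beta=1$ and $4$, as requested in [3], together with all other positive $\beta$.

Three limitations should be noted. The partition function is defined on the limiting point process, and we have not needed or proved convergence of its finite-$N$ counterpart at non-integer $n$. The range $n\le-\theta(\nu+1)$, where the normalisation removed in Eq. (1.4) diverges, is not treated. Finally, the sum over saddles in Eq. (3.4) is performed before the Laplace integral; we have not shown that these two operations can be interchanged.
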